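\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gtop}{g_4^{\rm top}}
\newcommand{\galg}{g_{\rm alg}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{Satellites, null-homologous twists and the topological slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller, Miller and Pinz\'on-Caicedo conjectured that the topological slice genus of a satellite knot $P(K)$ is at most the sum of the topological slice genera of $P(U)$ and $K$. We show that this fails by an arbitrarily large amount: for every odd winding number, $P(K)$ can have arbitrarily large topological slice genus while $P(U)$ is ribbon and $K$ has slice genus one. The same construction shows that a single null-homologous twist on a slice knot can produce a knot of arbitrarily large topological slice genus, and that the topological slice genus is unbounded on knots of stabilizing number one.
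\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the topological slice genus $\gtop(K)$ of a knot $K\subset S^3$, the least genus of a locally flat oriented surface in $B^4$ with boundary $K$. The main source of upper bounds for $\gtop$ that fail for the smooth slice genus $g_4$ is the algebraic genus $\galg$ of Feller and Lewark \cite{FL18}. It equals the least genus of such a surface whose complement has fundamental group $\Z$ \cite{FL19}. The algebraic genus obeys two inequalities with no smooth counterpart, one for satellite operations and one for twisting operations, and one would like to know whether they reflect properties of $\gtop$ itself. We prove that both fail for $\gtop$, and that neither can be repaired by allowing a bounded error.

\subsection*{Satellite knots}
Let $P$ be a pattern, that is, a knot in a solid torus, and let $U$ be the unknot. Feller, Miller and Pinz\'on-Caicedo \cite{FMPC22} proved that $\galg(P(K))\leq \galg(P(U))+\galg(K)$ for every knot $K$, and McCoy \cite{McC19} gave a second proof. Both papers raise the question of a version for the slice genus, and \cite[Conjecture~1.1]{FMPC22} asserts that
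\begin{equation}\label{eq:conj}
\gtop(P(K))\leq \gtop(P(U))+\gtop(K)
\end{equation}
for all $P$ and $K$. As evidence, it is shown in \cite{FMPC22} that neither the Levine--Tristram signatures nor Gilmer's bound from Casson--Gordon signatures \cite{Gil82} can detect a counterexample. Our main result disproves the conjecture.

\begin{restatable}{thm}{satellitethm}\label{thm:satellite}
For every odd integer $w$ and every $g\geq 0$, there are a pattern $P$ of winding number $w$ and a knot $K$ such that $P(U)$ is ribbon, $\gtop(K)=g_4(K)=1$ and
\[
\gtop(P(K))>g.
\]
\end{restatable}

Thus $\gtop(P(K))$ is not bounded by any function of $\gtop(P(U))$, $\gtop(K)$ and the winding number. For instance, \eqref{eq:conj} remains false for odd $w$ when its last term is multiplied by $|w|$. For $w=1$, the knots $P(K)$ and $P(U)\# K$ are $S$-equivalent, and the problem of whether they are always topologically concordant is recorded in \cite{FMPC22}. Theorem~\ref{thm:satellite} shows that the least genus of a cobordism between them can be arbitrarily large. Our argument does not decide \eqref{eq:conj} for patterns of even winding number, or for patterns with $P(U)$ unknotted.

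\subsection*{Null-homologous twisting}
A \emph{null-homologous $n$-twist} on a knot is a $1/n$-surgery along an unknot that has linking number zero with it. McCoy \cite{McC19} proved that such a twist changes $\galg$ by at most one. It follows that a knot which can be unknotted by $k$ such twists has $\gtop\leq k$, and this has been very effective for torus knots \cite{McC19,BBL20}. The next result shows that the unknot cannot be replaced here by a slice knot.

\begin{restatable}{thm}{twistthm}\label{thm:twist}
For every $g\geq 0$, there is a knot $J$ with $\gtop(J)>g$ which is obtained from a smoothly slice knot by a single null-homologous $-1$-twist.
\end{restatable}

\subsection*{The stabilizing number}
For a knot $J$ with Arf invariant zero, the stabilizing number $\sn(J)$ is the least $n$ such that $J$ bounds a null-homologous locally flat disk in $B^4\# n(S^2\times S^2)$. Conway and Nagel \cite{CN20} proved that $\sn\leq\gtop$ and gave examples with $\sn=1$ and $\gtop=2$. If the complements of the disks and surfaces are required to have fundamental group $\Z$, then the two invariants agree \cite{FL19}. Without that requirement they can be arbitrarily far apart.

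\begin{restatable}{thm}{snthm}\label{thm:sn}
For every $g\geq 0$, there is a knot $J$ with $\sn(J)=1$ and $\gtop(J)>g$.
\end{restatable}

\subsection*{The obstruction}
Lower bounds for $\gtop$ usually come from estimating the rank of a twisted intersection form on the exterior of a surface. For the knots above there is a 4-manifold with $b_2\leq 2$ which has the same boundary and first homology as a slice disk exterior, so some further property of surfaces in $B^4$ is needed. We use the following one. If $X$ is the exterior of the surface and $\mu$ is a meridian, then the group $\Pi=\pi_1(X)/\ncl{\mu^2}$ has $H^2(\Pi;\CC)=0$, whatever the genus. Hence there is no obstruction to filling in the corner entry of a block triangular representation of $\Pi$ whose first and last diagonal blocks are trivial. For a surface of small genus, we use this to build a representation in which a certain curve $\theta$ acts non-trivially. This is shown to be impossible by an $L^2$-signature argument.

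To build the rest of the representation, we must control the twisted cohomology of the double branched cover of $B^4$. For ribbon surfaces such control comes from the surjectivity of the inclusion of the boundary on $\pi_1$, as in the work of Casson and Gordon \cite{CG86}. Lemma~\ref{lem:fitting} provides a substitute for arbitrary surfaces: among the extensions of a character of prime power order from the boundary, there is always one for which the relative first cohomology vanishes.

Several of the other ingredients are well established. Infection by knots whose signatures exceed a Cheeger--Gromov constant is due to Cochran and Teichner \cite{CT07}, building on \cite{COT03}. Genus bounds from $L^2$-signatures are due to Cha \cite{Cha08}. The closest earlier argument is that of Cha, Miller and Powell \cite{CMP21}, who combine these with twisted homology of Casson--Gordon type to show that one of many infection curves survives in a solvable quotient of the group of the surface exterior. Here a single prescribed curve has to survive. The step by step construction of triangular representations follows Dwyer's description of Massey products \cite{Dwy75}.

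\subsection*{Structure}
The knots are constructed in Section~\ref{sec:knots}. In Section~\ref{sec:signatures} we use $L^2$-signatures to restrict the triangular representations of $\Pi$. Sections~\ref{sec:characters} and~\ref{sec:cocycles} show that many characters and many cocycles extend over the exterior of a surface of small genus. In Section~\ref{sec:bound} we assemble the representation and deduce the three theorems.

\section{The knots}\label{sec:knots}
In this section we construct the family of knots used in all three theorems. We write $E_J$ for the exterior of a knot $J$, and $[x,y]=xyx^{-1}y^{-1}$. Levine--Tristram signatures are denoted by $\sigma_L(\omega)$, with $\sigma_L(1)=0$ and with the convention that the right-handed trefoil has negative signature.

Let $\gamma$ be an unknot disjoint from a knot $J$, let $L$ be a knot and let $e\in\Z$. The \emph{$e$-twisted infection} of $J$ by $L$ along $\gamma$ is the $e$-twisted satellite with companion $L$ and pattern $J\subset E_\gamma$. Its exterior is obtained from $E_J$ by replacing a neighbourhood of $\gamma$ with $E_L$. The longitude of $\gamma$ is identified with the meridian $\mu_L$, and the meridian of $\gamma$ with $\lambda_L+e\mu_L$. Infections are untwisted unless we say otherwise. They can be performed simultaneously along the components of an unlink.

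Fix an odd integer $w$, an integer $N\geq 1$ and $e\in\{0,1\}$. Let $T$ be the connected sum of $3N$ right-handed trefoils, and let $R$ and $K_0$ be two copies of $T\# -T$. The group $\widehat A=\pi_1(E_R)$ is generated by a meridian $\mu$ and $6N$ further meridians $a$, one for each trefoil summand, subject to the relations $\mu a\mu=a\mu a$. Let
\[
A=\langle \mu,\ a_i,a_i',a_i''\ (1\leq i\leq N)\rangle\subset \widehat A
\]
be the subgroup coming from $T$. In the same way, define
\[
B=\langle \nu,\ b_i,b_i',b_i''\ (1\leq i\leq N)\rangle\subset \widehat B=\pi_1(E_{K_0}),
\]
and let $\lambda\in\widehat B$ be the longitude of $K_0$.

The standard ribbon disk for $T\#-T$ has $3N+1$ minima and $3N$ bands, and its exterior is $E_T\times[0,1]$. Inclusion into the disk exterior induces the \emph{folding maps} $\widehat A\to A$ and $\widehat B\to B$, which identify each generator of $-T$ with the corresponding generator of $T$. The longitude $\lambda$ dies under folding. We call the small circles that encircle the bands the \emph{band meridians}. They form an unlink, have linking number zero with the knot, and normally generate the kernel of the folding map. An infection along band meridians only re-embeds the bands, so it produces a ribbon knot.

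Consider the elements
\[
c=\prod_{i=1}^N\big[(a_i'a_i^{-1})^3,(a_i''a_i^{-1})^3\big]\in A
\qquad\text{and}\qquad
u=\prod_{i=1}^N\big[(b_i'b_i^{-1})^3,(b_i''b_i^{-1})^3\big]\in B.
\]
We choose two further curves.
\begin{itemize}
\item Let $\eta\subset E_R$ be a curve which, together with a path to the base point, represents $\mu^wc$. After changing crossings of $\eta$ with itself and with the band meridians, we may assume that $\eta$ and the band meridians of $R$ form an unlink.
\item Let $\theta\subset E_{K_0}$ be a curve representing $[u,\nu]=(u\nu u^{-1})\nu^{-1}$, obtained by joining two oppositely oriented meridians of $K_0$ by a thin band. It bounds a disk $D$ which misses the band meridians of $K_0$ and meets $K_0$ in two points of opposite sign.
\end{itemize}
These choices are made once and for all, for each $w$ and $N$.

Now let $L$ be any knot. Infect $R$ by $L$ along each of its band meridians, and regard the result as a pattern $P$ in the exterior of $\eta$. Let $K'$ be the result of infecting $K_0$ by $L$ along each of its band meridians. Let $K$ be the $e$-twisted infection of $K'$ by $L$ along $\theta$. Finally, set
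\[
J=P(K).
\]
The exterior $E_J$ contains $6N+1$ disjoint copies of $E_L$, and the meridian of each is null-homologous in $E_J$.

\begin{lem}\label{lem:upper}
The pattern $P$ has winding number $w$, the knot $P(U)$ is ribbon, and $g_4(K)\leq 1$. Moreover, $J$ is the $e$-twisted infection of the smoothly slice knot $P(K')$ by $L$ along an unknot of linking number zero.
\end{lem}
\begin{proof}
The winding number is $w$ because $c$ is a product of commutators. Both $P(U)$ and $K'$ are infections along band meridians, so they are ribbon. Hence $P(K')$ is smoothly slice.

An oriented band move along an arc in $D$ turns $K'$ into a two-component link disjoint from $D$. This link lies in a ball in the exterior of $\theta$, so infection along $\theta$ does not change it. Thus $K$ and $K'$ are each one band move from the same link, and $g_4(K)\leq 1$.

Finally, $\theta$ has linking number zero with $K'$, so the infection takes the longitude of $K'$ to that of $K$. It therefore takes $P(K')$ to $P(K)$.
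\end{proof}

We will work with the two groups
\[
\widehat G=(\widehat A*\widehat B)/\ncl{\nu^{-1}\mu^wc,\ [u,\nu],\ \lambda}
\qquad\text{and}\qquad
G=(A*B)/\ncl{\nu^{-1}\mu^wc,\ [u,\nu]}.
\]

\begin{lem}\label{lem:groups}
There are surjections $\pi_1(E_J)\to\widehat G\to G$, where the first takes a meridian to $\mu$ and the second is given by folding. The kernel of the composite is normally generated by the fundamental groups of the copies of $E_L$.
\end{lem}
\begin{proof}
The manifold $E_J$ is the union of $E_K$ and the exterior of $P\cup\eta$. The longitude of $\eta$ is glued to the meridian of $K$, and the meridian of $\eta$ to the longitude of $K$. On fundamental groups, abelianizing a copy of $\pi_1(E_L)$ undoes an untwisted infection. Killing a copy of $\pi_1(E_L)$ undoes the infection, twisted or not, and kills the infection curve.

Abelianize the copies at the band meridians, kill the copy at $\theta$, and kill the longitude of $K$. By van Kampen's theorem the result is $\widehat G$. Killing the band meridians then gives $G$. Once all copies of $\pi_1(E_L)$ have been killed, the longitude of $K$ is automatically trivial, since $\lambda$ dies under folding. This proves the last assertion.
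\end{proof}

It remains to choose $L$. For $d\geq 1$, put
\[
\overline\sigma_d(L)=\frac1d\sum_{\omega^d=1}\sigma_L(\omega).
\]
We say that $L$ is \emph{$C$-large} if $\overline\sigma_d(L)<-C$ for all $d=3^j$ with $j\geq 1$. A sum of many right-handed trefoils is $C$-large, and this would suffice for Theorems~\ref{thm:satellite} and~\ref{thm:sn}. For Theorem~\ref{thm:twist} we need the following examples.

\begin{lem}\label{lem:large}
For every $C$, there is a $C$-large knot $L$ such that any $1$-twisted infection by $L$ along an unknot of linking number zero can be realized by a single null-homologous $-1$-twist.
\end{lem}
\begin{proof}
For $m\geq 2$, take a linear plumbing of $2m+1$ twisted annuli whose Seifert matrix has diagonal $(-1,\dots,-1,m-1)$, ones on the superdiagonal and zeros elsewhere. Its boundary is a two-bridge link $U_1\cup U_2$, so both components are unknotted. Up to sign, $U_1$ represents the class $(1,0,1,\dots,0,1)$, which has self-linking number $-1$. Hence $\operatorname{lk}(U_1,U_2)=1$.

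Let $L$ be the image of $U_1$ under $-1$-surgery on $U_2$. This surgery takes the $0$-framing of $U_1$ to the $1$-framing of $L$. A knot that is null-homologous in a tubular neighbourhood of $U_1$ has linking number zero with $U_2$, and the surgery takes it to its $1$-twisted satellite with companion $L$. This gives the assertion about infections.

The zero surgery on $L$ is also the surgery on $U_1\cup U_2$ with both framings $-1$. The linking matrix of this framed link has signature $-1$, and its entries sum to zero. Apply the formula of \cite[Lemma~3.1]{CG78} for Casson--Gordon signatures to the two surgery descriptions, using the character which sends every meridian to a given root of unity $\omega\neq 1$. It gives
\[
|\sigma_L(\omega)-\sigma_{U_1\cup U_2}(\omega)|=1.
\]
Deleting the last row and column of our Seifert matrix leaves a Seifert matrix for the torus knot $T_{2,2m+1}$. Therefore $\sigma_L(\omega)\leq\sigma_{T_{2,2m+1}}(\omega)+2$. The signature function of $T_{2,2m+1}$ is non-positive, and as $m\to\infty$ it tends to $-\infty$ uniformly on the arc $\operatorname{Re}\omega\leq 0$. For $d\geq 3$, this arc contains at least a third of the $d$-th roots of unity. So $L$ is $C$-large when $m$ is large.
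\end{proof}

\section{Restrictions from $L^2$-signatures}\label{sec:signatures}
In this section we show that when $L$ is sufficiently large, the copies of $E_L$ are invisible to all the representations that we will consider.

Suppose that $J$ bounds a connected, oriented, locally flat surface $F\subset B^4$ of genus $g$. It has a normal bundle \cite[Section~9.3]{FQ90}, and its exterior $X$ satisfies
\[
\partial X=E_J\cup (F\times S^1),\qquad H_1(X)\cong\Z,\qquad H_2(X)\cong\Z^{2g},\qquad \chi(X)=2g.
\]
Here $\partial F\times\{{\rm pt}\}$ is glued to the longitude of $J$. The intersection form of $X$ vanishes, since $X\subset B^4$.

Let $W$ be the double cover of $B^4$ branched over $F$, with covering involution $\tau$ and boundary $Y$. Choose a base point $x_0\in Y$ on the branch set and put $\pi=\pi_1(W,x_0)$. Then
\[
\Pi:=\pi_1(X)/\ncl{\mu^2}=\pi\rtimes\langle\mu\rangle,
\]
where $\mu$ has order two and acts on $\pi$ by $\tau_*$. Similarly, $\pi_1(E_J)/\ncl{\mu^2}=\pi_1(Y)\rtimes\langle\mu\rangle$.

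\begin{lem}\label{lem:cover}
The group $H_1(W)$ is finite of odd order and $\tau$ acts on it by $-1$. Moreover, $b_2(W)=2g$ and $H^2(\Pi;\CC)=0$.
\end{lem}
\begin{proof}
The abelianization of $\Pi$ is generated by $\mu$, so $\tau_*-1$ is surjective on $H_1(W)$. Since $\tau_*^2=1$, it follows that $\tau_*=-1$ and that multiplication by two is surjective. Hence $H_1(W)$ has finite odd order. Now $b_1(W)=b_3(W)=0$ and $\chi(W)=1+2g$, so $b_2(W)=2g$. Finally, $H^2(\Pi;\CC)=H^2(\pi;\CC)^\tau$ injects into $H^2(W;\CC)^\tau\cong H^2(B^4;\CC)=0$.
\end{proof}

We recall three facts about the von Neumann invariant $\rho(Q,\phi)$ of a closed oriented 3-manifold $Q$ and a homomorphism $\phi$ from $\pi_1(Q)$ to a countable group. See \cite[Section~5]{COT03}, \cite{CO12} and the summary in \cite[Section~4]{CMP21}.
\begin{enumerate}
\item[(R1)] If $Q$ bounds a compact oriented topological 4-manifold over which $\phi$ extends, then $\rho(Q,\phi)$ is the $L^2$-signature of this manifold minus its ordinary signature. The absolute value of the $L^2$-signature is at most the second $L^2$-Betti number.
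\item[(R2)] There is a constant $C_Q$ such that $|\rho(Q,\phi)|\leq C_Q$ for all $\phi$ \cite{ChG85}.
\item[(R3)] If $Q$ is the zero surgery $S^3_0(L)$ and the image of $\phi$ is cyclic of order $d$, then $\rho(Q,\phi)=\overline\sigma_d(L)$.
\end{enumerate}

By a \emph{module} over a group we mean a finite-dimensional complex representation. We call a $\Pi$-module \emph{triangular} if its composition factors as a $\pi$-module are one-dimensional characters whose orders are powers of $3$. The trivial character is allowed.

\begin{prop}\label{prop:kill}
There is a constant $C=C(w,N,e,g)$ with the following property. If $L$ is $C$-large and $F$ is any genus $g$ surface for $J$ as above, then the action of $\pi_1(E_J)$ on every triangular $\Pi$-module factors through $G$.
\end{prop}
\begin{proof}
Let $Q$ be obtained from $\partial X$ by replacing each copy of $E_L$ with the solid torus $E_U$, preserving meridians and longitudes. Up to homeomorphism, $Q$ depends only on $w$, $N$, $e$ and $g$. Take $C=C_Q+2g$.

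First let $\Gamma$ be the quotient of $\Pi$ by a normal subgroup which is contained in $\pi$ with index a power of $3$. We claim that every copy of $\pi_1(E_L)$ dies in $\Gamma$. Let $\phi\colon\pi_1(X)\to\Gamma\times\Z$ be the product of the quotient map and the abelianization. The second $L^2$-Betti number of $(X,\phi)$ is
\[
\frac{1}{|\Gamma|}\dim_{\Q(t)}H_2(X;\Q(t)[\Gamma])\leq \frac{1}{|\Gamma|}\dim_{\F_3(t)}H_2(X;\F_3(t)[\Gamma]).
\]
The image of $\pi$ in $\Gamma$ is a $3$-group of index two. So $\F_3[\Gamma]$ has a composition series with $|\Gamma|$ one-dimensional factors, each of them the trivial or the sign representation. Twisting by the sign only replaces $t$ with $-t$. The right-hand side is therefore at most
\[
\dim_{\F_3(t)}H_2(X;\F_3(t))\leq\dim_{\F_3}H_2(X;\F_3)=2g.
\]
By (R1) we have $|\rho(\partial X,\phi)|\leq 2g$.

Each copy of $\pi_1(E_L)$ is normally generated by a curve that is null-homologous in $E_J$. Its image under $\phi$ is thus a finite $3$-group with cyclic abelianization, and so is cyclic. Let $d_1,\dots,d_{6N+1}$ be the orders of these images. Since the longitudes of the copies of $L$ die, $\phi$ induces a homomorphism $\phi'$ on $\pi_1(Q)$, and
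\begin{equation}\label{eq:additivity}
\rho(\partial X,\phi)=\rho(Q,\phi')+\sum_{i}\overline\sigma_{d_i}(L).
\end{equation}
This is the usual infection formula (compare \cite[Lemma~2.3]{CHL09}), and we recall its proof. Attach copies of $S^3_0(L)\times[0,1]$ to $Q\times[0,1]$ by identifying the surgery solid tori with the copies of $E_U$. This gives a cobordism over $\Gamma\times\Z$ from the disjoint union of $Q$ and the copies of $S^3_0(L)$ to $\partial X$. Each $S^3_0(L)$ retracts onto its surgery solid torus up to homotopy, compatibly with the coefficient system. By the Mayer--Vietoris sequence, the second homology of the cobordism comes from its boundary, with both ordinary and von Neumann coefficients. Both signatures therefore vanish, and \eqref{eq:additivity} follows from (R1) and (R3).

If some $d_i$ exceeded one, then \eqref{eq:additivity} would give $\rho(\partial X,\phi)<C_Q-C=-2g$. This proves the claim.

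Now let $M$ be a triangular module. The unipotent elements in the image of $\pi$ in $GL(M)$ form a subgroup $\Upsilon$ whose index is a power of $3$, and $\Upsilon$ is normal in the image of $\Pi$. It is finitely generated, torsion-free and nilpotent, so it is residually a finite $3$-group \cite{Gru57}. Consequently its characteristic subgroups of $3$-power index intersect trivially. The preimage in $\pi$ of any of these subgroups is normal in $\Pi$ and has $3$-power index in $\pi$. By the claim, it contains the image of each copy of $\pi_1(E_L)$. So these groups act trivially on $M$, and the result follows from Lemma~\ref{lem:groups}.
\end{proof}

\emph{Throughout Sections~\ref{sec:characters} and~\ref{sec:cocycles}, and in Lemma~\ref{lem:commutator}, we assume that $N>g$, that $L$ is $C$-large for this constant $C$, and that $F$ is a genus $g$ surface for $J$.} In particular $G$ acts on every triangular module, and hence so do $A$, $B$, $\widehat A$ and $\widehat B$.

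\section{Extending characters}\label{sec:characters}
We next find the dihedral representation of $\Pi$ from which the later ones will be built. A character of $H_1(Y)$ may have many extensions to $H_1(W)$, and for some of them the twisted homology of $(W,Y)$ may be very large. The following lemma says that there is always a good one. The character sum in its proof is an abelian relative of the degree argument of Gerstenhaber and Rothaus \cite{GR62}.

\begin{lem}\label{lem:fitting}
Let $(W,Y)$ have the homotopy type of a pair of non-empty connected finite complexes, with $H_1(W)$ finite. Let $p$ be a prime, let $H$ be the $p$-primary quotient of $H_1(W)$, and let $I\subset H$ be the image of $H_1(Y)$. Then every character $\chi\colon I\to\CC^*$ has an extension $\psi\colon H\to\CC^*$ such that
\[
H^1(W,Y;\CC_{\psi^j})=0\qquad\text{for all $j$ prime to $p$.}
\]
\end{lem}
\begin{proof}
Consider the finitely presented $\Z[H]$-module $\mathcal M=H_1(W,Y;\Z[H])$. Since $H_0(W,Y;\Z[H])=0$, we have
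\[
\mathcal M\otimes_{\Z[H]}\Z=H_1(W,Y)
\qquad\text{and}\qquad
\mathcal M\otimes_{\Z[H]}\CC_\psi=H_1(W,Y;\CC_\psi)
\]
for every character $\psi$ of $H$. The group $H_1(W,Y)$ has order $n_0|H/I|$, where $n_0$ is prime to $p$. Fitting ideals commute with base change. So the zeroth Fitting ideal of $\mathcal M$ contains an element $\delta=\sum_{h\in H}\delta_hh$ of augmentation $n_0|H/I|$, and
\begin{equation}\label{eq:fitting}
\psi(\delta)\neq 0\quad\Longrightarrow\quad H_1(W,Y;\CC_\psi)=0.
\end{equation}
Put $\delta_I=\sum_{h\in I}\delta_hh$. For every character $\chi$ of $I$, orthogonality gives
\begin{equation}\label{eq:sum}
\sum_{\psi|_I=\chi}\psi(\delta)=|H/I|\,\chi(\delta_I).
\end{equation}

Suppose that $\psi$ is non-trivial but restricts trivially to $I$. Then $H_0(Y;\CC_\psi)=\CC$ and $H_0(W;\CC_\psi)=0$, so $H_1(W,Y;\CC_\psi)\neq0$. By \eqref{eq:fitting} we have $\psi(\delta)=0$. Thus when $\chi$ is trivial, the only non-zero term on the left of \eqref{eq:sum} is the augmentation of $\delta$. It follows that $\delta_I$ has augmentation $n_0$.

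Now let $\chi$ be arbitrary. Its values are powers of some root of unity $\xi\neq 1$ of $p$-power order. Then $\chi(\delta_I)$ maps to $n_0\neq 0$ in $\Z[\xi]/(1-\xi)=\F_p$, so $\chi(\delta_I)\neq 0$. By \eqref{eq:sum}, some extension $\psi$ of $\chi$ has $\psi(\delta)\neq0$. For $j$ prime to $p$, the number $\psi^{-j}(\delta)$ is a Galois conjugate of $\psi(\delta)$. Hence $H_1(W,Y;\CC_{\psi^{-j}})$ vanishes, and so does its dual $H^1(W,Y;\CC_{\psi^j})$.
\end{proof}

We return to the branched cover and take $p=3$. Put $\zeta=\exp(2\pi i/3)$ and
\[
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad r=\begin{pmatrix}0&\zeta\\ \zeta^{-1}&0\end{pmatrix}.
\]
By Lemma~\ref{lem:cover}, a character $\psi$ of $H$ defines a triangular module $V=\CC^2$, on which $h\in\pi$ acts by $\operatorname{diag}(\psi(h),\psi(h)^{-1})$ and $\mu$ acts by $s$.

\begin{prop}\label{prop:dihedral}
There are a character $\psi$ of $H$ and a set $\Lambda\subset\{1,\dots,N\}$ of size $N-g$ such that:
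\begin{enumerate}
\item $H^1(W,Y;\CC_{\psi^j})=0$ for $|j|\leq 2$;
\item for every $i$, the elements $(a_i'a_i^{-1})^3$, $(a_i''a_i^{-1})^3$, $(b_i'b_i^{-1})^3$ and $(b_i''b_i^{-1})^3$ act trivially on $V$;
\item for $i\in\Lambda$, the elements $a_i,a_i',a_i'',b_i,b_i',b_i''$ all act on $V$ by $r$.
\end{enumerate}
\end{prop}
\begin{proof}
The regular representation of the quotient $H\rtimes\langle\mu\rangle$ of $\Pi$ is triangular. So Proposition~\ref{prop:kill} gives a homomorphism $G\to H\rtimes\langle\mu\rangle$, whose image is $I\rtimes\langle\mu\rangle$. Since $w$ is odd, each of the $6N$ generators $a_i,\dots,b_i''$ maps to an element $h\mu$ with $h\in I$. It follows that $c$ maps to the identity and that $\nu$ maps to $\mu$. The trefoil relations then give $h^3=1$. These $6N$ elements $h$ generate $I$, so $I$ is a vector space over $\F_3$. In particular, (2) holds for every $\psi$.

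We claim that $\dim I\geq 6N-g$. Send $\mu$ and $\nu$ to a fixed transposition in $S_3$, and send the other $12N$ generators of $\widehat G$ to arbitrary transpositions. This defines a homomorphism $\widehat G\to S_3$, because $c$, $u$ and $\lambda$ lie in the second derived subgroups of $\widehat A$ and $\widehat B$. By Lemma~\ref{lem:groups}, these choices give $3^{12N}$ distinct homomorphisms $\pi_1(Y)\to\Z/3$. Thus
\[
\dim H_1(Y;\F_3)\geq 12N.
\]
Next localize all homology groups at $3$. As $Y$ is a rational homology sphere, there is an exact sequence
\[
0\to H_2(W)\to H_2(W,Y)\to H_1(Y)\to I\to 0.
\]
By duality and universal coefficients, $H_2(W,Y)$ has rank $2g$ and torsion subgroup of order $|H|$, while the torsion subgroup of $H_2(W)$ has order $|H_1(W,Y)|=|H/I|$. So the image in $H_1(Y)$ of the torsion of $H_2(W,Y)$ has order at most $|I|$. Hence the localization of $H_1(Y)$ can be generated by $2g+2\dim I$ elements, and the claim follows.

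Choose a basis of $I$ from among the $6N$ elements $h$. At most $g$ of them are omitted, so there are $N-g$ indices $i$ for which all six belong to the basis. Let $\chi$ send every basis element to $\zeta$, and let $\psi$ be the extension provided by Lemma~\ref{lem:fitting}. Then (3) holds, and so does (1) for $j\neq 0$. For $j=0$, (1) holds because $Y$ is connected and $b_1(W)=0$.
\end{proof}

We fix such $\psi$, $V$ and $\Lambda$ from now on.

\section{Extending cocycles}\label{sec:cocycles}
In this section we show that, up to a bounded number of linear conditions, cocycles on $A$ and $B$ extend to $\Pi$.

A \emph{cocycle} on a group with values in a module $M$ is a map $z$ satisfying $z(hh')=z(h)+hz(h')$. Cocycles correspond to module structures on $M\oplus\CC$ with submodule $M$ and trivial quotient $\CC$. For the groups $\Pi$, $\pi_1(E_J)$, $\widehat G$, $\widehat A$ and $A$, we write $Z(\,\cdot\,;M)$ for the space of cocycles vanishing on $\mu$. For $\widehat B$ and $B$, the same notation means cocycles vanishing on $\nu$.

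We call a $\Pi$-module $M$ \emph{admissible} if its composition factors as a $\pi$-module are among the characters $\psi^j$ with $|j|\leq2$, and $c$ and $u$ act trivially on it. The dual of an admissible module is admissible. On an admissible module, $\nu=\mu^wc$ acts in the same way as the involution $\mu$. We write $M^\pm$ for the $\pm1$-eigenspaces of $\mu$.

\begin{lem}\label{lem:duality}
If $M$ is admissible, then the restriction $Z(\Pi;M)\to Z(\pi_1(E_J);M)$ is injective and
\[
\dim Z(\Pi;M)+\dim Z(\Pi;M^*)\geq \dim Z(\pi_1(E_J);M)-2g\dim M^-.
\]
\end{lem}
\begin{proof}
The module $M$ defines a local system on $W$ together with a lift of $\tau$, which acts by $\mu$ on the fibre over $x_0$. We use a superscript $+$ for the $\tau$-invariant part of a cohomology group, and $h^i$ for the dimension of this part. The group $H^1(W,x_0;M)$ is the space of cocycles on $\pi$. Such a cocycle is $\tau$-invariant exactly when it extends to a cocycle on $\Pi$ vanishing on $\mu$. The same holds for $Y$, so
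\[
H^1(W,x_0;M)^+=Z(\Pi;M)\qquad\text{and}\qquad H^1(Y,x_0;M)^+=Z(\pi_1(E_J);M).
\]
Proposition~\ref{prop:dihedral}(1) and induction along a composition series give $H^1(W,Y;M)=0$. The triple $(W,Y,x_0)$ therefore yields an exact sequence
\begin{equation}\label{eq:triple}
0\to Z(\Pi;M)\to Z(\pi_1(E_J);M)\to H^2(W,Y;M)^+.
\end{equation}

We compute the dimension of the last term using the Euler characteristic. The manifold $W$ is the union of the double cover of $X$, on which $\tau$ acts freely, and a copy of $F\times D^2$, on which $\tau$ rotates the second factor. The invariant cohomology of the first piece is $H^*(X;M)$. That of the second is the cohomology of $F$ with coefficients in a local system of rank $\dim M^+$. The invariant cohomology of their intersection has Euler characteristic zero, and so does that of $Y$. Since $h^0(W,Y;M)=h^1(W,Y;M)=0$, we obtain
\begin{align*}
(h^2-h^3+h^4)(W,Y;M)&=2g\dim M+(1-2g)\dim M^+\\
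&=\dim M^++2g\dim M^-.
\end{align*}
As $\tau$ preserves orientation, Poincar\'e--Lefschetz duality respects invariant parts. Together with the exact sequence of $(W,x_0)$, this gives
\[
(h^3-h^4)(W,Y;M)=(h^1-h^0)(W;M^*)=\dim Z(\Pi;M^*)-\dim M^+.
\]
Hence $h^2(W,Y;M)=2g\dim M^-+\dim Z(\Pi;M^*)$, and the lemma follows from \eqref{eq:triple}.
\end{proof}

The corresponding spaces for sums of trefoils are easily described.

\begin{lem}\label{lem:trefoil}
Let $M$ be admissible and put $Z_M=Z(A;M)\oplus Z(B;M)$.
\begin{enumerate}
\item We have $\dim Z_M=\dim Z_{M^*}$ and $\dim Z(\widehat A;M)+\dim Z(\widehat B;M)=2\dim Z_M$.
\item Every element of $Z(\widehat B;M)$ vanishes on $\lambda$.
\item For each $x\in M$, there is a cocycle $\ell_x$ on $B$ with $\ell_x(\nu)=x$, depending linearly on $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Each of the spaces in (1) is the direct sum of the analogous spaces for the trefoil summands. Consider one trefoil group $\langle\nu,b\mid\nu b\nu=b\nu b\rangle$. Its quotient by $\ncl{\nu^2}$ is $S_3$. The action on $M$ factors through this quotient, and so does every cocycle vanishing on $\nu$. Every $S_3$-module is isomorphic to its dual, and $\widehat A$ and $\widehat B$ act through the folding maps. This proves (1).

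The longitude of a trefoil lies in the second derived subgroup, so it dies in $S_3$. Since $\lambda$ is a product of such longitudes, (2) follows.

A cocycle $z$ on the trefoil group is determined by $z(\nu)$ and $z(b)$, which are subject only to the equation
\[
(1-b+\nu b)z(\nu)=(1-\nu+b\nu)z(b).
\]
Since $\nu^2$ and $b^2$ act trivially, this is solved by $z(\nu)=x$ and $z(b)=\nu bx$. Using this solution on every summand defines $\ell_x$.
\end{proof}

Let $M$ be admissible and let $z\in Z(\Pi;M)$. The module $M\oplus\CC$ defined by $z$ is triangular. By Proposition~\ref{prop:kill}, the restriction of $z$ to $\pi_1(E_J)$ descends to a cocycle on $G$, which we can pull back to $A$ and to $B$. We define a linear map
\[
\res\colon Z(\Pi;M)\to Z_M,\qquad \res(z)=\big(z|_A,\ z|_B-\ell_{z(\nu)}\big).
\]
We say that an element of $Z_M$ \emph{extends} if it lies in the image of $\res$.

\begin{prop}\label{prop:extend}
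If $M$ is admissible, then the elements of $Z_M$ that extend form a subspace of codimension at most $(2g+1)\dim M^-$.
\end{prop}
\begin{proof}
Suppose that $\res(z)=0$. Then $z(\nu)=z(\mu^wc)=0$, so $z$ vanishes on $B$ as well as on $A$. Hence $z=0$ by Lemma~\ref{lem:duality}. Thus $\res$ is injective. Applying this to $M^*$ gives
\begin{equation}\label{eq:upper}
\dim Z(\Pi;M^*)\leq\dim Z_{M^*}=\dim Z_M.
\end{equation}

Next take $y_A\in Z(\widehat A;M)$ and $y_B\in Z(\widehat B;M)$, and put $x=y_A(\mu^wc)$. Pull $\ell_x$ back to $\widehat B$ by the folding map. Let $y$ be the cocycle on $\widehat A*\widehat B$ which equals $y_A$ on $\widehat A$ and $y_B+\ell_x$ on $\widehat B$. It takes the same value on $\nu$ and on $\mu^wc$. It vanishes on $\lambda$, by Lemma~\ref{lem:trefoil}(2) and because $\lambda$ dies under folding. Since $u$ acts trivially on $M$, we also have
\[
y([u,\nu])=(1-\nu)y(u)\in M^-.
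\]
So $y$ descends to $\widehat G$ for all $(y_A,y_B)$ in a subspace of codimension at most $\dim M^-$. By Lemma~\ref{lem:groups} and Lemma~\ref{lem:trefoil}(1),
\[
\dim Z(\pi_1(E_J);M)\geq\dim Z(\widehat G;M)\geq 2\dim Z_M-\dim M^-.
\]
Combining this with Lemma~\ref{lem:duality} and \eqref{eq:upper}, we find that
\[
\dim Z(\Pi;M)\geq\dim Z_M-(2g+1)\dim M^-.\qedhere
\]
\end{proof}

It will be essential that this bound involves only $M^-$. It does not grow when trivial composition factors are added to $M$.

\section{The genus bound}\label{sec:bound}
We now show that if $N$ is large compared with $g$, then there is a triangular module on which $[u,\nu]$ acts non-trivially. This contradicts Proposition~\ref{prop:kill}, so the surface $F$ cannot exist.

The module will be an iterated extension. Given $\Pi$-modules $M'$ and $M''$, a cocycle $z\in Z(\Pi;\Hom(M'',M'))$ defines an action on $M'\oplus M''$ by
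\[
h\longmapsto\begin{pmatrix}h&z(h)h\\0&h\end{pmatrix},
\]
in which $\mu$ is block diagonal. If $z(h)=\varphi-h\varphi h^{-1}$, then the off-diagonal block of $h$ is $\varphi h-h\varphi$.

We use cocycles that come from conjugating individual trefoil summands, as in the bending deformations of Johnson and Millson \cite{JM87}. Let $M$ be admissible and let $(x_i)_{i\in\Lambda}$ be a family of vectors in $M^+$. We define $\langle a';x_i\rangle\in Z(A;M)$ to take the value $x_i-a_i'x_i$ on $a_i'$ for each $i\in\Lambda$, and to vanish on all other generators. This is a cocycle, since it is a coboundary on the group of each trefoil summand. We define $\langle a'';x_i\rangle$, $\langle b';x_i\rangle$ and $\langle b'';x_i\rangle$ in the same way. We regard all of them as elements of $Z_M$, depending linearly on the family $(x_i)$.

Let $v=(1,1)^T\in V^+$. Then $v^T\in V^*$ is also fixed by $\mu$.

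\begin{lem}\label{lem:commutator}
The following statements hold for $A$ and $c$, and likewise for $B$ and $u$.
\begin{enumerate}
\item Suppose that an $A$-module has a submodule such that both the submodule and the quotient are direct sums of copies of $V$ and of the trivial module. Then $c$ acts trivially on it.
\item Suppose that $A$ acts on $M'\oplus V\oplus M''$ by block upper triangular matrices, where the diagonal blocks give the trivial action on $M'$ and $M''$ and the usual action on $V$. Suppose that, for $i\in\Lambda$, the $(1,2)$ block of $a_i'$ is $x_iv^T(r-1)$ and the $(2,3)$ block of $a_i''$ is $(1-r)vy_i$, where $x_i\in M'$ and $y_i\in (M'')^*$. Suppose that all other $(1,2)$ and $(2,3)$ blocks of generators vanish. Then $c$ differs from the identity only in its $(1,3)$ block, which equals $54\sum_{i\in\Lambda}x_iy_i$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases, the elements $(a_i'a_i^{-1})^3$ and $(a_i''a_i^{-1})^3$ have identity matrices as their diagonal blocks, by Proposition~\ref{prop:dihedral}(2). In (1) there are only two diagonal blocks, so these elements commute.

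In (2), the commutator of two matrices $h$ and $h'$ with identity diagonal blocks differs from the identity only in its $(1,3)$ block, which is $h_{12}h'_{23}-h'_{12}h_{23}$. For $i\notin\Lambda$ all the relevant blocks vanish. For $i\in\Lambda$, the elements $a_i'a_i^{-1}$ and $a_i''a_i^{-1}$ already have identity diagonal blocks. The first has $(1,2)$ block $x_iv^T(1-r)$ and $(2,3)$ block zero. The second has $(1,2)$ block zero and $(2,3)$ block $(1-r)vy_i$. Cubing multiplies these blocks by three. The $i$-th commutator therefore contributes
\[
9\,x_iv^T(1-r)^2v\,y_i=54\,x_iy_i,
\]
since $r^2=1$, $v^Tv=2$ and $v^Trv=-1$.
\end{proof}

\begin{prop}\label{prop:main}
Let $w$ be odd, let $e\in\{0,1\}$ and let $g\geq0$. Put
\[
k=2g+1,\qquad m=4k+1,\qquad n=k(m+2)+m,\qquad N=n+g.
\]
If $L$ is $C$-large for the constant $C=C(w,N,e,g)$ of Proposition~\ref{prop:kill}, then $\gtop(J)>g$.
\end{prop}
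\begin{proof}
Suppose not. After adding trivial handles if necessary, we find a surface $F$ of genus exactly $g$ for $J$, and the preceding results apply with $|\Lambda|=n$. We will construct a triangular module with underlying space
\[
\CC\oplus V\oplus\CC^m\oplus V\oplus\CC,
\]
where $\CC$ and $\CC^m$ denote trivial modules. We start with the three middle summands.

\smallskip\noindent\emph{Step 1.}
The module $V$ is admissible and $\dim V^-=1$. By Proposition~\ref{prop:extend}, the vectors $(t_i)\in\CC^\Lambda$ for which $\langle a'';t_iv\rangle$ extends form a subspace of dimension at least $n-k\geq m$. Choose $m$ linearly independent vectors in this subspace. Their extensions combine to give a cocycle $z_1\in Z(\Pi;\Hom(\CC^m,V))$ with
\[
\res(z_1)=\langle a'';v\beta_i\rangle,
\]
where the row vectors $\beta_i$, for $i\in\Lambda$, span $(\CC^m)^*$. Let $M_1=V\oplus\CC^m$ be the resulting $\Pi$-module. By Lemma~\ref{lem:commutator}(1), both $c$ and $u$ act trivially on $M_1$. In particular $z_1(\nu)=z_1(\mu^wc)=0$, and so $z_1$ vanishes on $B$.

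\smallskip\noindent\emph{Step 2.}
The module $\Hom(V,M_1)$ is admissible, and its $-1$-eigenspace has dimension $m+2$. For column vectors $\alpha_i\in\CC^m\subset M_1$, the maps $\alpha_iv^T$ are fixed by $\mu$. Regard the family $(\alpha_i)_{i\in\Lambda}$ as an $m\times n$ matrix. By Proposition~\ref{prop:extend}, the matrices for which $\langle b';\alpha_iv^T\rangle$ extends form a linear subspace of codimension at most $k(m+2)=n-m$. The matrices of rank less than $m$ form a variety of codimension $n-m+1$, which cannot contain this subspace. So there is $z_2\in Z(\Pi;\Hom(V,M_1))$ with
\[
\res(z_2)=\langle b';\alpha_iv^T\rangle,
\]
where the $\alpha_i$ span $\CC^m$. This cocycle vanishes on $A$, and hence on $\nu$.

Let $M_2=V\oplus\CC^m\oplus V$ be the resulting $\Pi$-module. Among the generators of $A$ and $B$, the only ones with non-zero off-diagonal blocks are $a_i''$ and $b_i'$ for $i\in\Lambda$. They act by
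\[
a_i''\longmapsto\begin{pmatrix}r&(1-r)v\beta_i&0\\0&1&0\\0&0&r\end{pmatrix}
\qquad\text{and}\qquad
b_i'\longmapsto\begin{pmatrix}r&0&0\\0&1&\alpha_iv^T(r-1)\\0&0&r\end{pmatrix}.
\]
By Lemma~\ref{lem:commutator}(1), $c$ and $u$ act trivially on $M_2$. Thus $M_2$ and $M_2^*$ are admissible, and their $-1$-eigenspaces have dimension two.

\smallskip\noindent\emph{Step 3.}
Consider the vectors $(p_i)\in\CC^\Lambda$ for which $\langle a';p_i(v^T,0,0)\rangle\in Z_{M_2^*}$ extends. They form a subspace of codimension at most $2k$. Since the $\beta_i$ span, the corresponding row vectors $\beta=\sum p_i\beta_i$ form a subspace of $(\CC^m)^*$ of codimension at most $2k$. Similarly, consider the $(q_i)\in\CC^\Lambda$ for which $\langle b'';q_i(0,0,v)\rangle\in Z_{M_2}$ extends. The corresponding column vectors $\alpha=\sum q_i\alpha_i$ form a subspace of $\CC^m$ of codimension at most $2k$.

Since $m>4k$, these two subspaces do not annihilate each other. We can therefore choose $z_3\in Z(\Pi;M_2^*)$ and $z_4\in Z(\Pi;M_2)$ with
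\[
\res(z_3)=\langle a';p_i(v^T,0,0)\rangle,\qquad \res(z_4)=\langle b'';q_i(0,0,v)\rangle\qquad\text{and}\qquad\beta\alpha\neq0.
\]

\smallskip\noindent\emph{Step 4.}
The cocycle $z_3$ defines a module $M_3=\CC\oplus M_2$ with trivial submodule $\CC$ and quotient $M_2$. The obstruction to lifting $z_4$ to a cocycle with values in $M_3$ lies in $H^2(\Pi;\CC)$, which is zero by Lemma~\ref{lem:cover}. Let $\widetilde z_4$ be a lift. Its value on $\mu$ lies in $\CC$, and it is zero because $\mu^2=1$. So $\widetilde z_4$ defines a triangular module
\[
M_4=M_3\oplus\CC=\CC\oplus V\oplus\CC^m\oplus V\oplus\CC,
\]
on which $\mu$ acts by $\operatorname{diag}(1,s,1,s,1)$. By Proposition~\ref{prop:kill}, the group $G$ acts on $M_4$. In particular, the matrices of $u$ and $\nu$ commute.

We compute these matrices, numbering the blocks from $1$ to $5$. Since $z_4$ vanishes on $A$, the restriction of $\widetilde z_4$ to $A$ is a homomorphism to $\CC$. It kills $\mu$, so it is zero. The only non-zero off-diagonal blocks of generators of $A$ are therefore the $(1,2)$ blocks $p_iv^T(r-1)$ of $a_i'$ and the $(2,3)$ blocks $(1-r)v\beta_i$ of $a_i''$, for $i\in\Lambda$. By Lemma~\ref{lem:commutator}(2),
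\[
\nu=\mu^wc\longmapsto
\begin{pmatrix}
1&0&54\beta&0&0\\
0&s&0&0&0\\
0&0&1&0&0\\
0&0&0&s&0\\
0&0&0&0&1
\end{pmatrix}.
\]
Next consider the action of $B$ on the quotient of $M_4$ by its first two summands. The only non-zero off-diagonal blocks of generators are the $(3,4)$ blocks $\alpha_iv^T(r-1)$ of $b_i'$ and the $(4,5)$ blocks $(1-r)vq_i$ of $b_i''$, for $i\in\Lambda$. Lemma~\ref{lem:commutator}(2) shows that the $(3,5)$ block of $u$ is $54\alpha$. Hence
\[
(\nu u)_{15}=u_{15}+54^2\beta\alpha\qquad\text{and}\qquad (u\nu)_{15}=u_{15}.
\]
Since $\beta\alpha\neq0$, the matrices of $u$ and $\nu$ do not commute. This contradiction completes the proof.
\end{proof}

The three theorems now follow. In each proof, $N$ and $C$ are as in Proposition~\ref{prop:main}, and $L$ is a $C$-large knot given by Lemma~\ref{lem:large}.

\satellitethm*
\begin{proof}
Take $e=0$. By Lemma~\ref{lem:upper}, the pattern $P$ has winding number $w$, the knot $P(U)$ is ribbon and $g_4(K)\leq1$. By Proposition~\ref{prop:main}, we have $\gtop(P(K))>g$. If $K$ were topologically slice, then $P(K)$ would be topologically concordant to $P(U)$, and so would be slice. Hence $\gtop(K)=g_4(K)=1$.
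\end{proof}

\twistthm*
\begin{proof}
Take $w=1$ and $e=1$. By Lemmas~\ref{lem:upper} and~\ref{lem:large}, the knot $J$ is obtained from the smoothly slice knot $P(K')$ by a single null-homologous $-1$-twist. Proposition~\ref{prop:main} gives $\gtop(J)>g$.
\end{proof}

\snthm*
\begin{proof}
Take $w=1$ and $e=0$, so that $\gtop(J)>g$ by Proposition~\ref{prop:main}. By Lemma~\ref{lem:upper}, the knot $J$ is an untwisted infection of a slice knot along an unknot of linking number zero. By \cite[Lemma~2.8]{CN20}, two knots related by such an infection cobound a null-homologous annulus in $(S^3\times[0,1])\#(S^2\times S^2)$. Thus $\sn(J)\leq1$, and equality holds because $J$ is not topologically slice.
\end{proof}

\begin{remark}
The parity of $w$ matters for this argument. If $w$ is even, then the group of the companion maps into $\pi$, and its image in any triangular representation is cyclic. Such representations cannot detect the commutator $[u,\nu]$.
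\end{remark}

\end{document}
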